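# Fundamental line complexes and the M-system: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Schief proved that fundamental line complexes in $\mathbb{CP}^3$ correspond to solutions of the $5\times5$ M-system. We give a short proof by linear algebra in $\mathbb C^4$. One direction is a single row operation. In the other, the coplanarity condition normalises the factors of certain rank-one matrices, and the remaining entries of $M$ are then given by explicit formulas. We also give short proofs of the accompanying theorems on the eighth line of a cube and on polarities.

## 1. The theorem and its history

Lower indices on lattice functions denote shifts, so $f_l(n)=f(n+e_l)$ for $n\in\mathbb Z^3$. Throughout, $\{l,m,p\}=\{1,2,3\}$.

A *line complex* $L$ assigns a line in $\mathbb{CP}^3$ to each point of $\mathbb Z^3$. It is *fundamental* if neighbouring lines meet and the intersections $P^l=L\cap L_l$ have the *coplanarity property*: $P^l,P^l_m,P^l_p,P^l_{mp}$ are always coplanar. If some neighbouring lines coincide, this means that some plane meets all four intersections.

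The complex is *skew* if its elementary quadrilaterals are skew, that is,
$$L\cap L_{lm}=L_l\cap L_m=\emptyset .$$
Bobenko and Schief [1] work in general position and with skew quadrilaterals. In [3], skewness is part of the definition of "fundamental". It is the only genericity assumption in Theorem 1, and it cannot simply be omitted (Section 4).

The *M-system* for a $5\times5$ matrix function $M=(M^{ik})$ on $\mathbb Z^3$, with $M^{11},M^{22},M^{33}$ nowhere zero, is
$$M^{ik}_l=M^{ik}-\frac{M^{il}M^{lk}}{M^{ll}},\qquad l\in\{1,2,3\}\setminus\{i,k\}.$$
A solution defines the line complex
$$L=\{(x,Xx):x\in\mathbb C^2\},\qquad X=\begin{pmatrix}M^{44}&M^{45}\\ M^{54}&M^{55}\end{pmatrix},$$
where we identify projective subspaces with linear subspaces of $\mathbb C^4$.

This is the parametrisation of [1]. Indeed, a fixed change of the first two coordinates turns $L$ into the span of $(0,1,M^{44},M^{54})$ and $(-1,0,M^{45},M^{55})$, whose Plücker vector is $(1,\det X,M^{44},M^{55},M^{54},M^{45})$.

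Every line complex consists of such graphs in suitable coordinates. The lines meeting a given line form a hypersurface of the Grassmannian, and countably many hypersurfaces do not cover it. So some line misses every $L(n)$, and we take it to be $\{x=0\}$.

**Theorem 1** ([1, Theorems 4.4 and 4.7]).

**(A)** *The line complex of any solution of the M-system is fundamental.*

**(B)** *Every skew fundamental line complex, written as the graphs of $2\times2$ matrices $X$, is the line complex of a solution of the M-system.*

### Previous work

These complexes were introduced by Doliwa, Santini and Mañas [4], who showed that seven lines of a cube determine the eighth. Theorem 1 is due to Bobenko and Schief [1].

Their proof of (A) uses the Plücker quadric, the evolution of the minors of $M$, and four families of Jacobi-type identities. Their proof of (B) has four stages:

1. Complete cubes by Desargues' theorem.
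2. Lift the complex to $\mathbb{CP}^4$ by solving a Cauchy problem.
3. Pass to a Combescure pair of conjugate lattices and derive the discrete Darboux system from compatibility conditions.
4. Integrate the conservation laws of that system to obtain the entries $M^{ll}$.

I know of no other proof. The sequel [2] quotes the theorem. The papers [3] and [5] give further descriptions of the complexes, by inscribed conjugate nets and by triple crossing diagrams and multi-ratios respectively.

### What is new

The contribution is the proof in Sections 2 and 3. It uses none of the tools just listed and no cited result. It also gives:

- the formula $M^{lm}=v^l(X-X_{lm})^{-1}u^m$, in the notation below;
- the exact freedom in $M$ for a given complex;
- the same theorem on $\mathbb Z^N$ and over any division ring.

Three ingredients are familiar. Matrix potentials with rank-one increments occur in [4]. The Lemma in Section 3 appears in [3, §3] and essentially in [4, §2], and we reprove it. The closing-up in Step 1 is a form of the generalised Menelaus theorem (see [6]).

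### Block form

Define columns $u^l=(M^{4l},M^{5l})^T$ and rows $v^l=(M^{l4},M^{l5})$. The M-system consists of exactly the following equations:

$$X-X_l=u^lv^l/M^{ll},\tag{1}$$

$$v^l_m=v^l-\frac{M^{lm}}{M^{mm}}\,v^m,\qquad u^l_m=u^l-u^m\,\frac{M^{ml}}{M^{mm}},\tag{2}$$

$$M^{ll}_m=M^{ll}-M^{lm}M^{ml}/M^{mm},\tag{3}$$

$$M^{lp}_m=M^{lp}-M^{lm}M^{mp}/M^{mm}.\tag{4}$$

An *$l$-layer* is a set $\{n_l=\text{const}\}$. An *$l$-square* is a unit square $\{n,\ n+e_m,\ n+e_p,\ n+e_m+e_p\}$ in an $l$-layer.

## 2. Proof of (A)

By (1), every vector $(x,Xx)$ with $v^lx=0$ lies in $L\cap L_l$. Hence neighbouring lines meet.

Fix an $l$-square with base point $n$. Choose constants $\lambda$ and $\beta=(\beta',\beta'')$, not all zero, such that the row
$$r^k=\lambda M^{lk}-\beta'M^{4k}-\beta''M^{5k}$$
satisfies $r^m(n)=r^p(n)=0$. This is possible because there are two linear conditions on three unknowns.

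The M-system gives
$$r^k_j=r^k-r^jM^{jk}/M^{jj}\qquad(j\in\{m,p\},\ k\ne j).$$
So a step from $n$ in direction $m$ leaves $r^4,r^5,r^p$ unchanged. A step in direction $p$, from either $n$ or $n+e_m$, then leaves $r^4,r^5$ unchanged. Therefore
$$\alpha:=(r^4,r^5)=\lambda v^l-\beta X$$
is constant on the square.

At each of the four vertices, $v^lx=0$ implies $\alpha x+\beta Xx=0$. If $(\alpha,\beta)\neq0$, the plane $\{(x,y):\alpha x+\beta y=0\}$ thus meets all four intersections $L\cap L_l$. If $(\alpha,\beta)=0$, then $\lambda\ne0$. In that case $v^l=0$ and $L=L_l$ at all four vertices, and any plane will do. ∎

## 3. Proof of (B)

Put $D^l=X-X_l$. Two graphs meet exactly when the difference of their matrices is singular. Hence $D^l$ is singular, while by skewness
$$D^l-D^m=X_m-X_l\qquad\text{and}\qquad D^l_m+D^m=X-X_{lm}$$
are invertible. It follows that each $D^l$ has rank one, and that its row space $R^l$ and column space $C^l$ satisfy
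$$R^l\oplus R^m=R^l_m\oplus R^m=\mathbb C^2,\qquad C^l\oplus C^m=C^l_m\oplus C^m=\mathbb C^2.\tag{5}$$
The point $P^l$ and the plane $\Pi^l=L+L_l$ are
$$P^l=\{(x,Xx):D^lx=0\},\qquad \Pi^l=\{(x,y):y-Xx\in C^l\}.\tag{6}$$

**Lemma.** *The planes $\Pi^l,\Pi^l_m,\Pi^l_p,\Pi^l_{mp}$ have a common point.*

*Proof.* The points $P^m$ and $P^m_l$ are distinct by skewness, and the line joining them lies in $\Pi^l\cap\Pi^l_m$. Likewise the line joining $P^m_p$ and $P^m_{lp}$ lies in $\Pi^l_p\cap\Pi^l_{mp}$. These two lines meet by the coplanarity property. ∎

(This is the concurrency property of [1]. The four "diagonals" there are the intersections of cyclically consecutive planes.)

### Step 1. Choose the rows $v^l$ and the columns $u^l$

Call a row-valued function $w$ on part of an $l$-layer *parallel* if $w\in R^l$ at each vertex and $w-w_j\in R^j$ along each edge, where $j$ is the direction of the edge. By (5), the edge condition is a linear isomorphism between the possible values at the two ends. So values can be transported along paths in the layer.

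This transport closes up around every $l$-square. To see this, let $\alpha x+\beta y=0$ be a plane through the four points $P^l$ of the square, and put
$$w=\alpha+\beta X.$$
By (6), $w$ annihilates $\ker D^l$ at each of the four vertices, so $w\in R^l$ there. Also $w-w_j=\beta D^j\in R^j$. Thus $w$ is parallel on the square. It is not identically zero, since a plane cannot contain two disjoint lines. The spaces $R^l$ are one-dimensional, so transport around the square is the identity.

Every closed path in $\mathbb Z^2$ decomposes into unit squares. Transporting one nonzero initial value in each layer therefore gives a nowhere zero parallel function $v^l$. On each $l$-square it is a constant multiple of $w$. After rescaling $(\alpha,\beta)$,
$$v^l=\alpha+\beta X\quad\text{on that square.}\tag{7}$$

The same argument applies to columns. Let $(\xi,\eta)\neq0$ represent the point given by the Lemma, and put $w=\eta-X\xi$. Then $w\in C^l$ by (6), and $w-w_j=-D^j\xi\in C^j$. Moreover $w\not\equiv0$ on the square, since no point lies on two disjoint lines. We obtain a nowhere zero function $u^l\in C^l$ with $u^l-u^l_j\in C^j$ for $j\ne l$.

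### Step 2. Define $M$ and prove (1)–(3)

Since $u^l$ and $v^l$ span the column and row spaces of $D^l$, equation (1) defines a nonzero scalar $M^{ll}$. For each unordered pair $\{l,m\}$ put
$$G=(X-X_{lm})^{-1},\qquad M^{lm}=v^lGu^m,\qquad M^{ml}=v^mGu^l.$$
All 25 entries of $M$ are now defined.

By (1), the identity $G^{-1}=D^m+D^l_m$ is a factorisation into $2\times2$ matrices:
$$G^{-1}=\begin{pmatrix}u^m&u^l_m\end{pmatrix}\begin{pmatrix}M^{mm}&0\\0&M^{ll}_m\end{pmatrix}^{-1}\begin{pmatrix}v^m\\ v^l_m\end{pmatrix}.$$
Inverting it gives
$$\begin{pmatrix}v^m\\ v^l_m\end{pmatrix}G\begin{pmatrix}u^m&u^l_m\end{pmatrix}=\begin{pmatrix}M^{mm}&0\\0&M^{ll}_m\end{pmatrix}.\tag{8}$$
In particular $v^mGu^m=M^{mm}$. Exchanging $l$ and $m$ gives $v^lGu^l=M^{ll}$.

By Step 1, $v^l_m=v^l-sv^m$ and $u^l_m=u^l-u^mt$ for some scalars $s,t$. The two zeros in (8) say that
$$M^{lm}=sM^{mm},\qquad M^{ml}=M^{mm}t,$$
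which is (2). Since $v^l_mGu^m=0$, the last entry of (8) gives
$$M^{ll}_m=v^l_mGu^l_m=v^l_mGu^l=M^{ll}-sM^{ml},$$
which is (3).

### Step 3. Prove (4)

Fix an $l$-square and take the difference of (7) along an edge in direction $j$. By (1) and (2),
$$M^{lj}\,v^j/M^{jj}=\beta u^j\,v^j/M^{jj}.$$
So $M^{lj}=\beta u^j$ at the initial vertex of that edge. Three edges of the square give
$$M^{lm}=\beta u^m,\qquad M^{lp}=\beta u^p,\qquad M^{lp}_m=\beta u^p_m,$$
all with the same $\beta$. By (2), $u^p_m=u^p-u^mM^{mp}/M^{mm}$. Multiplying this on the left by $\beta$ gives (4). This proves Theorem 1. ∎

## 4. Complements

**Uniqueness.** Let $M$ be any solution defining a given skew complex. By (1) and (2), its $v^l$ and $u^l$ are nonzero and parallel, so each is determined up to one constant per layer. They determine the other entries through (1) and (2). Hence $M$ is unique up to
$$M^{ik}\mapsto\rho^iM^{ik}\sigma^k,$$
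where $\rho^l,\sigma^l$ are nowhere zero functions of $n_l$ alone and $\rho^4=\rho^5=\sigma^4=\sigma^5=1$. Every such rescaling preserves the M-system.

**Other lattices and scalars.** The proof works on $\mathbb Z^N$ for $N\ge3$. The indices $4,5$ become $N+1,N+2$, and $l,m,p$ are any three distinct directions. The only global fact used is that closed paths in a layer decompose into unit squares.

For complexes written as graphs, the proof also works over any division ring. Scalars act on rows from the left and on columns from the right, and each quotient $M^{il}M^{lk}/M^{ll}$ is read as $M^{il}(M^{ll})^{-1}M^{lk}$.

**Some nondegeneracy is needed in (B).** Let
$$X(n)=\begin{pmatrix}n_1+n_3&n_2+n_3+2n_1n_2n_3\\0&0\end{pmatrix}.$$
All the lines lie in one plane and neighbours are distinct, so the intersection and coplanarity properties hold. Suppose $X$ came from a solution $M$. On the layer $n_3=0$, equation (1) would force
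$$v^1\parallel(1,0),\qquad v^2\parallel(0,1),\qquad v^3=t(n_1,n_2)\,(1,\,1+2n_1n_2),$$
with $t$ nowhere zero. By (2), the first entry of $v^3$ is independent of $n_2$ and the second is independent of $n_1$. Then
$$t(1,1)=t(1,0)=t(0,0)=t(0,1)=3\,t(1,1),$$
a contradiction.

## 5. The eighth line and the polarity

The other two results announced in the abstract of [1] were not needed above. They are proved there by Desargues' theorem and by a coordinate calculation. Both follow from one picture: the eight lines of a fundamental cube are the directions of the faces of an octahedron in $\mathbb C^4$. This picture is an affine form of the classical construction of the $(15_4\,20_3)$ configuration from six points in four-space (cf. [7]).

**Theorem 2** (cf. [1, Theorems 4.8 and 5.2] and [4]). *Let lines $L,L_l,L_{lm}$ be attached to seven vertices of a cube. Suppose that lines at the ends of an edge meet, and that lines at the ends of a face diagonal are disjoint.*

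**(a)** *Exactly one line $L_{123}$ completes them to a fundamental cube.*

**(b)** *A polarity interchanges the opposite lines of this cube. It interchanges the coplanar and the concurrent quadruples of diagonals.*

**(c)** *Suppose, as in [1, §5], that some five vertices of the hexagon $L_1,L_{12},L_2,L_{23},L_3,L_{13}$ are in general position. Then this polarity is the only correlation interchanging opposite sides of the hexagon. Hence any completion whose opposite lines are interchanged by a correlation is fundamental.*

*Proof.* (a) On each of $L,L_1,L_2,L_3$ the three intersection points are distinct, because any two neighbours of a vertex carry disjoint lines. Three distinct collinear points are the directions of the sides of a triangle in $\mathbb C^4$, and one side of the appropriate direction can be prescribed. So we can choose first $a^1,a^2,a^3$ and then $b^1,b^2,b^3$ in $\mathbb C^4$ with
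$$P^l=[a^m-a^p],\qquad P^m_l=[b^l-a^p],\qquad P^p_l=[b^l-a^m].$$
Write $\langle T\rangle$ for the span of the differences of the points of a set $T$. Then
$$L=\langle a^1,a^2,a^3\rangle,\qquad L_l=\langle b^l,a^m,a^p\rangle,\qquad L_{lm}=\langle b^l,b^m,a^p\rangle.$$
Any five of the six points are affinely independent. If $b^p$ is omitted, their differences span $L_l+L_m=\mathbb C^4$. If $a^p$ is omitted, they span $L_{lp}+L_{mp}=\mathbb C^4$.

Put $L_{123}=\langle b^1,b^2,b^3\rangle$. It meets $L_{mp}$ at $P^l_{mp}=[b^m-b^p]$. This point lies in the plane $\langle a^m,b^m,a^p,b^p\rangle$ spanned by $P^l,P^l_m,P^l_p$, so the cube is fundamental. By affine independence, this plane meets $L_{mp}$ in no other point. Any fundamental completion therefore contains all three points $[b^m-b^p]$ and equals $L_{123}$.

(b) Call the six points $c^1,\dots,c^6$. Up to scale they satisfy exactly one relation
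$$\sum\lambda^ic^i=0,\qquad\sum\lambda^i=0,$$
and every $\lambda^i$ is nonzero. Let $H=\{z\in\mathbb C^6:\sum z^i=0\}$. The map $z\mapsto\sum z^ic^i$ identifies $H/\mathbb C\lambda$ with $\mathbb C^4$.

For the nondegenerate symmetric form $\sum z^iw^i/\lambda^i$ on $\mathbb C^6$ we have $H=\lambda^\perp$. The form therefore descends to a nondegenerate symmetric form on $\mathbb C^4$, which defines a polarity. Vectors with disjoint supports are orthogonal, so the lines of complementary triples are polar to each other.

Opposite lines of the cube correspond to complementary triples. The four coplanar diagonals, which are the sides of the quadrilateral $P^l,P^l_m,P^l_{mp},P^l_p$, correspond to the triples in $\{a^m,b^m,a^p,b^p\}$. Their complements give the four diagonals through $[a^l-b^l]$.

(c) Two such correlations differ by a projective transformation that preserves every side of the hexagon, and hence every vertex. It fixes five points in general position, so it is the identity. If a correlation interchanges the opposite lines of a completion, the eighth line is therefore the polar of $L$, which is $L_{123}$. ∎
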